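# A short proof of Holleben's theorem on Lefschetz properties of facet ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holleben used the theory of Rees algebras to give three criteria for the artinian algebra of a pure simplicial complex to have, or to fail, the strong Lefschetz property. We prove all three from the definitions in about a page. The two failure criteria come out with weaker hypotheses and in every characteristic. We also correct two boundary cases of the original statement and, separately, answer Holleben's question on simplicial forests of arbitrary dimension.

## 1. Introduction

### 1.1 Definitions

Let $K$ be an infinite field and $S=K[x_1,\dots,x_n]$. Let $\Delta$ be a simplicial complex with vertices $1,\dots,n$, and write $x_\sigma=\prod_{v\in\sigma}x_v$. The graded algebra

$$A=A(\Delta)=S/\big((x_\sigma:\sigma\notin\Delta)+(x_1^2,\dots,x_n^2)\big)$$

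has basis $\{x_\sigma:\sigma\in\Delta\}$. It has the *strong Lefschetz property* (SLP) if, for a general linear form $L$, every map $L^{j-i}\colon A_i\to A_j$ with $0\le i<j$ has maximal rank, that is, is injective or surjective. A general linear form has nonzero coefficients, and rescaling the variables is an automorphism of $A$. So we take $L=x_1+\dots+x_n$ throughout.

The *facet ideal* of $\Delta$ is $I=(x_F:F\text{ a facet})$. We use the following standard notions.

- $I$ is of *linear type* if the kernel of $S[T_F:F\text{ a facet}]\to S[It]$, $T_F\mapsto x_Ft$, is generated by forms $\sum b_FT_F$ with $b_F\in S$.
- A *cover* is a set of vertices meeting every facet. The *symbolic powers* of $I$ are $I^{(m)}=\bigcap_C\,(x_v:v\in C)^m$, where $C$ runs over the minimal covers.
- A *leaf* of a set of facets is a member $F$ such that either $F$ is the only member, or some other member $F'$ satisfies $F\cap F''\subseteq F\cap F'$ for all members $F''\ne F$. A leaf has a vertex that lies in no other member: in the second case, take any vertex of $F\setminus F'$.
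- $\Delta$ is a *forest* if every nonempty set of its facets has a leaf. Equivalently, its connected components are simplicial trees in the sense of [F].
- For a graph $G$ on $v_1,\dots,v_k$, the *whiskered graph* $w(G)$ is obtained by adding vertices $w_i$ and edges $v_iw_i$, called whiskers. Its *cover complex* has as facets the minimal vertex covers of $w(G)$.

### 1.2 The theorem

The main theorem of [H], Theorem 1.1 there, makes three assertions about a pure complex $\Delta$ of dimension $d$ with $n$ vertices and $s$ facets.

1. If $d=2$ and $I$ is of linear type, then $A$ has the SLP in characteristic zero. If $\Delta$ is moreover a forest, then $A$ has the SLP in every odd characteristic.
2. If $s\ge n$ and $I^{(m)}=I^m$ for all $m$, then $A$ fails the SLP in characteristic zero.
3. If $\Delta$ is the cover complex of a whiskered bipartite graph on at least five vertices, then $A$ fails the SLP in characteristic zero.

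Two boundary cases are false as stated in the arXiv version.

- **Characteristic 3 in (1).** Every linear form satisfies $(\sum a_vx_v)^3=\sum a_v^3x_v^3=0$. So $L^3\colon A_0\to A_3$ is the zero map between nonzero spaces, even when $\Delta$ is a single triangle. The proof in [H] does not consider maps out of $A_0$.
- **Dimension 0 in (2).** Here $I=(x_1,\dots,x_n)$ satisfies the hypotheses, but $A=A_0\oplus A_1$ has the SLP.

We prove everything else, in the following stronger form.

**Theorem A.** *Let $\Delta$ be pure of dimension $d\ge1$, with $n$ vertices and $s$ facets.*

1. *Let $d=2$. Suppose that either (a) $\operatorname{char}K=0$ and $I$ is of linear type, or (b) $\operatorname{char}K\neq2$ and $\Delta$ is a forest. Then every map $L^{j-i}\colon A_i\to A_j$ has maximal rank, with the single exception of $A_0\to A_3$ in characteristic $3$.*
2. *If $s\ge n$ and $I^{(s+1)}=I^{s+1}$, then $A$ fails the SLP in every characteristic.*
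3. *If $\Delta$ is the cover complex of $w(G)$ and $G$ is not complete, then $A$ fails the SLP in every characteristic.*

A bipartite graph with at least three vertices is not complete. So part (3) contains Holleben's statement whether "five" counts the vertices of $G$ or those of $w(G)$.

### 1.3 Previous proofs and what is new

The table compares the proof in [H] with the proof given here.

| Part | Ingredients in [H] | Ingredients here |
|---|---|---|
| (1a) | Analytic spread equals the rank of the exponent matrix; the analytic spread of ideals of linear type; the Dao–Nair criterion [DN] | One binomial and one triangle |
| (1b) | Part (1a); forests are of linear type [AF]; incidence complexes of forests; gcds of maximal minors | One leaf and one triangle |
| (2) | Analytic spread equals rank; normally torsion-free ideals have non-maximal analytic spread [MV] | The degree of one monomial |
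| (3) | Part (2); Berge's unimodularity theorem; normal torsion-freeness of cover ideals of unimodular hypergraphs; a count of independent sets | One row relation and one column relation |

There is another known route to (2). Gitler, Reyes and Villarreal [GRV] showed that a uniform clutter with integral set covering polyhedron has a cover meeting each edge exactly once. Dupont and Villarreal [DV, Lemma 2.1] reproved this using Lehman's theorem on blockers, followed by a degree count. To apply it, one also needs the theorem that equality of all symbolic and ordinary powers makes the polyhedron integral. The degree count below is a version of theirs. We apply it directly to the product of the generators of $I$, which removes both polyhedral theorems and uses only one symbolic power.

The generality of Theorem A(3) is already known. Exchanging each $v_i$ with $w_i$ identifies the cover complex of $w(G)$ with its independence complex. For that complex, Holleben and Nicklasson [HN] proved the SLP for complete $G$ in characteristic zero, and the failure of even the weak Lefschetz property for many other $G$. Tran Quang Hoa [T, Theorem 4.1] then determined all the maps of maximal rank, by decomposing $A$ into shifted monomial complete intersections. What is new here is the short proof, which needs no decomposition and no dimension count.

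The reduction to an incidence matrix and the use of leaves come from [H]. The binomial in (1a) is the usual one from the theory of toric ideals. None of the results mentioned in this subsection is used in the proof of Theorem A.

## 2. Proof of Theorem A

Since all $x_v^2$ vanish in $A$, for every face $\sigma$ we have

$$L^kx_\sigma=k!\sum_{\substack{\tau\in\Delta,\ \tau\supseteq\sigma\\ |\tau|=|\sigma|+k}}x_\tau. \tag{$*$}$$

Let $M$ be the $s\times n$ matrix over $K$ whose rows are the indicator vectors $\mathbf 1_F$ of the facets. By $(*)$, the map

$$L^d\colon A_1\to A_{d+1}\quad\text{has matrix}\quad d!\,M.$$

### Part (2)

The monomial $u=\prod_Fx_F$ has degree $s(d+1)$, which is too small for it to lie in $I^{s+1}=I^{(s+1)}$. So there is a cover $C$ with $u\notin(x_v:v\in C)^{s+1}$. This says that

$$\sum_F|F\cap C|\le s.$$

The sum has $s$ terms, each at least $1$, so $|F\cap C|=1$ for every facet $F$. Every facet has $d+1$ vertices, and therefore

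$$M\big(\mathbf 1-(d+1)\mathbf 1_C\big)=0,$$

where $\mathbf 1$ is the all-ones vector. Since $d\ge1$, some vertex lies outside $C$, and there the vector in parentheses has entry $1$. Thus $M$ has rank less than $n=\min(n,s)$, and the SLP fails. ∎

### Part (3)

A vertex cover of $w(G)$ meets every whisker, and if it contains both $v_i$ and $w_i$, then $w_i$ can be dropped. So the facets of $\Delta$ are precisely the vertex covers with exactly one vertex in each whisker. In particular, $\Delta$ is automatically pure.

Number the vertices so that $v_1$ and $v_2$ are not adjacent. The columns of $M$ indexed by $v_1,w_1$ sum to $\mathbf 1$, and so do those indexed by $v_2,w_2$. Hence the columns are dependent.

Put $R=\{v_3,\dots,v_k\}$. This set meets every edge of $G$, so

$$R\cup\{v_1,v_2\},\qquad R\cup\{w_1,w_2\},\qquad R\cup\{v_1,w_2\},\qquad R\cup\{w_1,v_2\}$$

are facets. The rows of the first two have the same sum as the rows of the last two. Hence the rows are dependent as well, and $L^d\colon A_1\to A_{d+1}$ is neither injective nor surjective. ∎

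### Part (1)

We first show that the rows of $M$ are independent. Suppose that $\sum c_F\mathbf 1_F=0$, with the $c_F$ not all zero.

*Case (a).* In characteristic zero we may take the $c_F$ to be integers. Adding the coordinates gives $\sum c_F=0$. So the nonzero binomial

$$\prod_{c_F>0}T_F^{c_F}-\prod_{c_F<0}T_F^{-c_F}$$

lies in the kernel $J$ of $T_F\mapsto x_Ft$. By hypothesis, $J$ is generated by forms $\sum b_FT_F$ with $\sum b_Fx_F=0$. The $x_F$ are distinct monomials of the same degree, so every such $b_F$ has constant term zero. Setting $x_1=\dots=x_n=0$ therefore kills $J$. But it leaves the binomial unchanged, a contradiction.

*Case (b).* Take a leaf $F$ of the set of facets with nonzero coefficient, and a vertex of $F$ lying in no other member of that set. At this vertex the relation reads $c_F=0$, a contradiction.

It remains to check the maps.

- The map $L^2\colon A_1\to A_3$ has matrix $2M$, so it is surjective. Hence $L\colon A_2\to A_3$ is surjective too.
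- If $L\cdot\sum a_vx_v=0$, then $a_u+a_v=0$ for every edge $uv$. Each vertex $u$ lies in a triangle $uvw$, and
$$2a_u=(a_u+a_v)+(a_u+a_w)-(a_v+a_w)=0.$$
So $L\colon A_1\to A_2$ is injective.
- For $j\le3$, formula $(*)$ shows that $L^j\colon A_0\to A_j$ is injective exactly when $j!\ne0$ in $K$. This fails only when $j=3=\operatorname{char}K$. ∎

This completes the proof of Theorem A.

**Remark.** In [H, Theorem 4.7] the forest need not be pure, provided that each component has dimension $2$. The same proof applies, with the rows of $M$ indexed by the triangles. The only addition is that the equations $a_u=-a_v$ carry the vanishing of the coefficients from a triangle to its whole component.

## 3. A supplement: forests of any dimension

Holleben asks whether every pure forest has the SLP in characteristic zero [H, Question 8.4]. The answer is yes, and I have not found it in the literature. It also explains the exception in characteristic $3$. This section is not needed for Theorem A.

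**Theorem B.** *Let $\Delta$ be a pure forest of dimension $d$. Then $A(\Delta)$ has the SLP if and only if $\operatorname{char}K=0$ or $\operatorname{char}K>d+1$.*

Here we use one known result ([S] in characteristic zero; see [LN] and [T, Lemma 2.4] for positive characteristic).

> Let $B_t=K[y_1,\dots,y_t]/(y_1^2,\dots,y_t^2)$, where $\operatorname{char}K=0$ or $\operatorname{char}K>t$. For $0\le i<j$, multiplication by $(y_1+\dots+y_t)^{j-i}$ from degree $i$ to degree $j$ is injective if $i+j\le t$, and surjective if $i+j\ge t$.

*Proof of Theorem B.* Put $r=d+1$. If $0<\operatorname{char}K\le r$, then $L^r\colon A_0\to A_r$ is zero by $(*)$, and the SLP fails. Otherwise, fix $0\le i<j\le r$ and consider $L^{j-i}\colon A_i\to A_j$.

*Suppose $i+j\le r$.* For each facet $F$, setting the variables outside $F$ to zero gives a graded algebra map $A\to B_r$ that sends $L$ to the sum of the variables. Every face lies in a facet, so these maps together embed $A$ in a product of copies of $B_r$. Hence $L^{j-i}$ is injective on $A_i$.

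*Suppose $i+j>r$,* so that $i\ge1$. We prove surjectivity for every forest, pure or not, whose facets have at most $r$ vertices. We use induction on the number of vertices. If there are none, then $A_j=0$.

Otherwise, a leaf provides a vertex $v$ lying in only one facet $F$. Delete $v$ from $\Delta$ to obtain $\Delta'$. The facets of $\Delta'$ are the other facets of $\Delta$, possibly together with $F\setminus\{v\}$. Intersections of distinct facets are unchanged, so $\Delta'$ is a forest. Consider the exact sequence

$$0\to x_vA\to A\to A(\Delta')\to0.$$

The ideal $x_vA$ has basis $\{x_vx_\tau:\tau\subseteq F\setminus\{v\}\}$. It is thus a copy of $B_t$ shifted up one degree, where $t=|F|-1$, and $L$ acts on it as the sum of the variables. Since

$$(i-1)+(j-1)\ge r-1\ge t,$$

the map from degree $i$ to degree $j$ is surjective on $x_vA$. It is surjective on $A(\Delta')$ by induction, and therefore on $A$. ∎

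The injective half of this proof is the idea behind Hausel's theorem on monomial level algebras [Ha]. The splitting in the surjective half is similar to the one in [HN, Proposition 3.2].
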